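\documentclass[onecolumn]{IEEEtran}
\usepackage[mathscr]{eucal}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\eqdef}{\triangleq}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\ox}{\overline{x}}
\newcommand{\ow}{\overline{w}}

\begin{document}

\title{The Essential Covering Radius of Constrained Systems\\ Without the Ergodic Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
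\maketitle

\begin{abstract}
Elimelech, Meyerovitch, and Schwartz proved that the essential covering radius of a constrained system is the least probability of disagreement in a stationary coupling of the source with the system, and that ergodic couplings suffice. We give a short, self-contained proof of this theorem which uses neither an ergodic theorem nor the ergodic decomposition. Conditioning the source on being covered shows that every $\varepsilon$-covering radius is at least the optimal probability of disagreement. Fatou's lemma shows that the average of these radii over $\varepsilon$ is at most that probability. The proof applies to arbitrary shift spaces. We also give a short proof that, for primitive systems and aperiodic sources, stationary codes approach the essential covering radius, and we treat sliding-block codes by the same argument.
\end{abstract}

\section{Introduction}
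\label{sec:intro}

\IEEEPARstart{C}{onstrained} systems describe the words that a storage or communication channel can carry reliably. One way to combine them with error correction is the quantized-constraint concatenation (QCC) scheme of Elimelech, Meyerovitch, and Schwartz~\cite{EMS}. In this scheme a codeword is replaced by a nearby constrained word, and the decoder treats the changed symbols as additional errors. The worst-case fraction of changed symbols is measured by the covering radius of the system, which was recently shown to be rational and computable in the primitive case~\cite{MY}. The typical fraction is measured by the \emph{essential} covering radius.

The main theorem of~\cite{EMS} characterizes the latter quantity.\footnote{It is Theorem~19 there. Numbered references to~\cite{EMS}, and comments on its statements, concern the arXiv version of February 2023.} For a constrained system $X$, and a source given by an ergodic measure $\mu$ on a system $Y$, it states that the essential covering radius is
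\[
R_0(X,Y,\mu)=\inf_{\nu}\Pro_\nu[\bX_0\neq\bY_0].
\]
Here $\nu$ ranges over the shift-invariant measures on $X\times Y$ with $Y$-marginal $\mu$, or just over the ergodic ones among them. The proof in~\cite{EMS} has three parts. The ergodic theorem bounds $R_0$ in terms of any ergodic $\nu$. The ergodic decomposition, with an analysis of the marginals of the components, extends the bound to all invariant $\nu$. Finally, averaging over shifts produces a nearly optimal $\nu$.

Identities of this kind go back to the block and process definitions of the $\bar d$-distance~\cite{GNS}. The closest earlier result is the tracking theorem of McGoff and Nobel~\cite[Theorems 2.3 and 2.5]{MN}. It gives almost-sure convergence for general systems and loss functions, and its Hamming case implies the characterization above. That route also averages over shifts. It relies on Kingman's subadditive ergodic theorem for convergence, and on the Krein--Milman theorem for an ergodic optimizer.

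Both proofs thus use an ergodic theorem to pass from an expected number of changes to a number that suffices with high probability. We show that this step can be dropped. Let $m$ be the infimum over invariant $\nu$, and let $R_\varepsilon$ be the normalized radius needed to cover the source with probability $1-\varepsilon$. If the source is conditioned on being covered before the shifts are averaged, the averaging yields the first of the inequalities
\[
R_\varepsilon\geq m\quad\text{for all }\varepsilon\in(0,1),
\qquad\qquad
\int_0^1R_\varepsilon\,d\varepsilon\leq m.
\]
The second follows from Fatou's lemma, because the integral of the quantiles of a random variable is its mean. Since $R_\varepsilon$ is monotone, it must equal $m$ throughout. Apart from the compactness of the space of measures, which the earlier proofs also use, only basic integration theory is involved.

The individual devices are known. Averaging over shifts is the Krylov--Bogolyubov argument. Conditioning on success is the change-of-measure method for strong converses~\cite{GE,TW}. Using the extremality of ergodic measures in place of an ergodic theorem is familiar from sofic entropy theory (e.g.,~\cite{Bowen}). Our passage to an ergodic optimizer is the usual extreme-point argument (see~\cite{MN,Young}), with the extreme point found by maximizing a sum of squares. Our contribution is the proof obtained by pairing the two inequalities above.

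Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} contains the complete proof of the characterization. Section~\ref{sec:codes} is a supplement, in which we shorten the proof of the coding theorems of~\cite{EMS} and supply a hypothesis that one of them requires.

\section{Preliminaries}
\label{sec:prelim}

We follow the notation of~\cite{EMS}. Let $\Sigma$ be a finite alphabet, $[n]\eqdef\{0,\dots,n-1\}$, and let $d$ denote the Hamming distance. Finite words are written $\ox$, bi-infinite sequences $\bx$, and random sequences $\bX$. We write $\bx_s^t\eqdef\bx_s,\dots,\bx_t$. The shift acts on $\Sigma^\Z$ by $(T\bx)_i\eqdef\bx_{i+1}$.

A \emph{shift space} is a non-empty closed set $X\subseteq\Sigma^\Z$ with $TX=X$. Its set of words of length $n$ is $\sB_n(X)\eqdef\{\bx_0^{n-1}\mid\bx\in X\}$. The product of two shift spaces is a shift space over $\Sigma\times\Sigma$, with $T(\bx,\by)=(T\bx,T\by)$.

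\begin{definition}
A shift space is a \emph{constrained system} if it consists of the label sequences of the bi-infinite paths in a finite labeled directed graph $G=(V,E,L)$. The graph is \emph{primitive} if, for some $p\geq1$, every ordered pair of vertices is joined by a path of length exactly $p$. A system presented by such a graph is also called primitive.
\end{definition}

\begin{definition}
A Borel probability measure $\mu$ on a shift space $Y$ is \emph{invariant} if $\mu(T^{-1}B)=\mu(B)$ for all Borel sets $B$. It is \emph{ergodic} if, in addition, $\mu(B)\in\{0,1\}$ whenever $T^{-1}B=B$. We write $M(Y)$ and $M_\cE(Y)$ for the sets of invariant and ergodic measures, respectively.
\end{definition}

A \emph{cylinder} is a set obtained by prescribing the symbols in a finite interval of coordinates. We use two standard facts. First, an equality or an inequality between two finite measures holds on all Borel sets if it holds on cylinders. Second, the probability measures on a shift space form a compact metrizable space in the weak-$*$ topology, in which convergence means convergence on every cylinder (see~\cite[Ch.~6]{Walters}).

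\section{The Essential Covering Radius}
\label{sec:main}

Fix shift spaces $X,Y\subseteq\Sigma^\Z$ and a measure $\mu\in M_\cE(Y)$. The number of changes needed to quantize the first $n$ symbols of $\by\in Y$ is
\[
D_n(\by)\eqdef\min_{\bx\in X}d\bigl(\bx_0^{n-1},\by_0^{n-1}\bigr).
\]

\begin{definition}[\cite{EMS}]
For $\varepsilon\in(0,1)$, let
\[
r_n(\varepsilon)\eqdef\min\bigl\{r\in\{0,1,\dots,n\}\bigm|\Pro_\mu[D_n\leq r]\geq1-\varepsilon\bigr\}.
\]
This is the least radius at which the balls around $\sB_n(X)$ cover a part of $\sB_n(Y)$ of probability at least $1-\varepsilon$. The \emph{$\varepsilon$-covering radius} and the \emph{essential covering radius} are
\[
R_\varepsilon(X,Y,\mu)\eqdef\liminf_{n\to\infty}\frac{r_n(\varepsilon)}{n},
\qquad
R_0(X,Y,\mu)\eqdef\lim_{\varepsilon\to0}R_\varepsilon(X,Y,\mu).
\]
\end{definition}

We abbreviate these to $R_\varepsilon$ and $R_0$. Both $r_n(\varepsilon)$ and $R_\varepsilon$ are non-increasing in $\varepsilon$.

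\begin{definition}
An \emph{extension} of $\mu$ is an invariant probability measure on $X\times Y$ whose $Y$-marginal is $\mu$. We write $M(X,Y,\mu)$ for the set of extensions, and $M_\cE(X,Y,\mu)$ for the set of ergodic extensions. The \emph{cost} of a probability measure $\nu$ on $X\times Y$, and the optimal cost, are
\[
c(\nu)\eqdef\Pro_\nu[\bX_0\neq\bY_0],
\qquad
m\eqdef\inf\{c(\nu)\mid\nu\in M(X,Y,\mu)\}.
\]
\end{definition}

The cost is affine and continuous. The set $M(X,Y,\mu)$ is closed, hence compact, because its defining conditions can be tested on cylinders.

In this section, the ergodicity of $\mu$ is used only through the following classical fact.

\begin{lemma}
\label{lem:dom}
If $\eta\in M(Y)$ and $\eta\leq a\mu$ for some constant $a$, then $\eta=\mu$.
\end{lemma}

\begin{IEEEproof}
Let $\varphi$ be the density of $\eta$ with respect to $\mu$. As $T$ is invertible and preserves both measures, $\varphi\circ T=\varphi$ almost everywhere. The set $\{\varphi>1\}$ therefore differs from the invariant set $\bigcap_{i\in\Z}T^{-i}\{\varphi>1\}$ by a null set, and has measure $0$ or $1$. Since $\int\varphi\,d\mu=1$, its measure is $0$, and then $\varphi=1$ almost everywhere.
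\end{IEEEproof}

The lemma lets us discard the source words that are not covered, even if they are the majority, and still recover the marginal $\mu$ in the limit. This gives the first inequality.

\begin{prop}
\label{prop:lower}
For every $\varepsilon\in(0,1)$ there is an extension $\nu$ with $c(\nu)\leq R_\varepsilon$. In particular, $R_\varepsilon\geq m$.
\end{prop}

\begin{IEEEproof}
Given $n$, draw $\bY$ from $\mu$ conditioned on the event $A_n\eqdef\{D_n\leq r_n(\varepsilon)\}$, which has probability at least $1-\varepsilon$. Let $\bX\in X$ attain the minimum defining $D_n(\bY)$, the choice depending only on the word $\bY_0^{n-1}$. Draw $U$ uniformly from $[n]$, independently of $\bY$, and let $\nu_n$ be the law of $T^U(\bX,\bY)$. For all cylinders $B\subseteq Y$ and $C\subseteq X\times Y$,
\begin{align*}
c(\nu_n)&=\frac1n\,\E\bigl[d\bigl(\bX_0^{n-1},\bY_0^{n-1}\bigr)\bigr]\leq\frac{r_n(\varepsilon)}{n},\\
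\nu_n(X\times B)&=\frac1n\sum_{i\in[n]}\mu\bigl(T^{-i}B\bigm|A_n\bigr)\leq\frac{\mu(B)}{1-\varepsilon},\\
\bigl|\nu_n(T^{-1}C)-\nu_n(C)\bigr|&=\frac1n\,\bigl|\Pro[T^n(\bX,\bY)\in C]-\Pro[(\bX,\bY)\in C]\bigr|\leq\frac1n.
\end{align*}
Pass to a subsequence along which $r_n(\varepsilon)/n\to R_\varepsilon$ and $\nu_n$ converges to a probability measure $\nu$. The first line gives $c(\nu)\leq R_\varepsilon$, and the third shows that $\nu$ is invariant. By the second, its $Y$-marginal is at most $\mu/(1-\varepsilon)$, and so equals $\mu$ by Lemma~\ref{lem:dom}.
\end{IEEEproof}

The reverse inequality is needed only on average over $\varepsilon$.

\begin{prop}
\label{prop:upper}
We have $\int_0^1R_\varepsilon\,d\varepsilon\leq m$.
\end{prop}

\begin{IEEEproof}
Every extension $\nu$ satisfies $\E_\mu[D_n]\leq\E_\nu[d(\bX_0^{n-1},\bY_0^{n-1})]=n\,c(\nu)$, so
\begin{equation}
\label{eq:mean}
\E_\mu[D_n]\leq nm.
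\end{equation}
For an integer $r\geq0$, we have $r_n(\varepsilon)>r$ exactly when $\varepsilon<\Pro_\mu[D_n>r]$. Hence
\[
\int_0^1r_n(\varepsilon)\,d\varepsilon=\sum_{r\geq0}\Pro_\mu[D_n>r]=\E_\mu[D_n]\leq nm.
\]
Divide by $n$ and apply Fatou's lemma.
\end{IEEEproof}

It remains to see that nothing is lost by restricting to ergodic extensions.

\begin{prop}
\label{prop:ergodic}
Some ergodic extension has cost $m$.
\end{prop}

\begin{IEEEproof}
Extensions exist by Proposition~\ref{prop:lower}, so those of cost $m$ form a non-empty compact set $F$. List the cylinders of $X\times Y$ as $C_1,C_2,\dots$, and let $\nu\in F$ maximize over $F$ the continuous, strictly convex function
\[
\Phi(\nu)\eqdef\sum_{j}2^{-j}\nu(C_j)^2.
\]
Suppose an invariant set has $\nu$-measure $t\in(0,1)$. Conditioning on it and on its complement gives $\nu=t\nu'+(1-t)\nu''$, with $\nu'$ and $\nu''$ invariant and distinct. Both are extensions, by Lemma~\ref{lem:dom} applied to their $Y$-marginals. Their costs are at least $m$ and average to $m$, so both lie in $F$. Then $\Phi(\nu)<t\Phi(\nu')+(1-t)\Phi(\nu'')\leq\Phi(\nu)$, a contradiction.
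\end{IEEEproof}

Together, the three propositions give~\cite[Theorem 19]{EMS}, for all shift spaces and with both infima attained.

\begin{theorem}
\label{th:main}
Let $X,Y\subseteq\Sigma^\Z$ be shift spaces and let $\mu\in M_\cE(Y)$. Then
\begin{align*}
R_0(X,Y,\mu)&=\min\{\Pro_\nu[\bX_0\neq\bY_0]\mid\nu\in M_\cE(X,Y,\mu)\}\\
&=\min\{\Pro_\nu[\bX_0\neq\bY_0]\mid\nu\in M(X,Y,\mu)\}.
\end{align*}
Moreover, $R_\varepsilon(X,Y,\mu)=R_0(X,Y,\mu)$ for every $\varepsilon\in(0,1)$.
\end{theorem}

\begin{IEEEproof}
Fix $\varepsilon\in(0,1)$. By Proposition~\ref{prop:upper}, monotonicity, and Proposition~\ref{prop:lower},
\[
m\geq\int_0^1R_t\,dt\geq\varepsilon R_\varepsilon+(1-\varepsilon)m\geq m.
\]
Thus $R_\varepsilon=m$ for every $\varepsilon$, and so $R_0=m$. By Proposition~\ref{prop:ergodic}, both minima exist and equal $m$.
\end{IEEEproof}

\begin{remark}
The proof is unchanged if $n$ is restricted to any infinite set of block lengths. Hence $r_n(\varepsilon)/n$ converges to $R_0$ for every $\varepsilon\in(0,1)$. In the language of QCC, a budget of $\rho n$ changes suffices to quantize a source word with probability tending to $1$ if $\rho>R_0$, and to $0$ if $\rho<R_0$. These refinements of~\cite[Theorem 19]{EMS} can also be deduced from~\cite{MN}.
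\end{remark}

\section{Stationary and Sliding-Block Codes}
\label{sec:codes}

We turn to extensions in which the constrained sequence is a function of the source.

\begin{definition}
A \emph{stationary coding function} is a measurable map $g$ into $X$ that is defined on an invariant subset of $Y$ of full measure and commutes with $T$. A \emph{sliding-block code} is a map $g$ from all of $Y$ into a shift space, of the form $g(\by)_i=f(\by_{i-k}^{i+k})$ for some fixed $k$ and $f$.
\end{definition}

For a stationary coding function $g$, the law $\nu_g$ of $(g(\bY),\bY)$ under $\mu$ is an extension, so $c(\nu_g)\geq R_0$ by Theorem~\ref{th:main}. Suppose that $X$ is primitive and that $\mu$ is \emph{aperiodic}, meaning that the periodic sequences form a null set. Theorems 27 and 24 of~\cite{EMS} assert that this bound is then approached by stationary coding functions and by sliding-block codes, respectively. The second assertion needs a further hypothesis.

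\begin{example}
\label{ex:rll}
Let $Y=[2]^\Z$ with the uniform i.i.d.\ measure, and let $X$ be the $(1,2)$-RLL system, which forbids $11$ and $000$. Its usual presentation is strongly connected and has cycles of lengths $2$ and $3$, so it is primitive. A map $Y\to X$ commuting with $T$ must send the all-zero sequence to a constant sequence, and $X$ contains none. Thus there is no sliding-block code from $Y$ to $X$. This is also why stationary coding functions must be allowed to ignore a null set.
\end{example}

The proofs in~\cite{EMS} use a strengthened form of Alpern's lemma and an approximation theorem for stationary codes. We need neither. We cut the source at the occurrences of one word, as in classical marker constructions (see~\cite[Ch.~10]{LM}), and apply~\eqref{eq:mean}.

\begin{theorem}
\label{th:codes}
Let $X$ be presented by a primitive labeled graph $G=(V,E,L)$, let $\mu\in M_\cE(Y)$ be aperiodic, and let $\delta>0$.
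\begin{enumerate}
\item There is a stationary coding function $g$ with $R_0\leq c(\nu_g)\leq R_0+\delta$.
\item If there is a sliding-block code $h$ from $Y$ to the space of bi-infinite paths of $G$, then $g$ can be taken to be a sliding-block code.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Let $p$ be as in the definition of primitivity, and fix an integer $N>2p$ with $2p/N\leq\delta/2$. For vertices $u,v$ and a word $\ow$ of length $\ell\geq N$, fix a path $\Gamma(u,\ow,v)$ whose label is nearest to $\ow$ among the paths of length $\ell$ from $u$ to $v$. Any path of length $\ell$ can be made to run from $u$ to $v$ by replacing its first $p$ and last $p$ edges. Hence $\Gamma(u,\ow,v)$ exists, and
\begin{equation}
\label{eq:reroute}
d\bigl(L(\Gamma(u,\ow,v)),\ow\bigr)\leq d(\ox,\ow)+2p\qquad\text{for all }\ox\in\sB_\ell(X).
\end{equation}

The support of $\mu$ contains a non-periodic point. A small enough cylinder $A$ around that point satisfies $\mu(A)>0$ and $A\cap T^{-i}A=\emptyset$ for $0<i<N$. Call $i$ a \emph{marker} of $\by$ if $T^i\by\in A$, and call $\{s,\dots,t-1\}$ a \emph{block} if $s<t$ are consecutive markers. Every block has length at least $N$. By Poincar\'e recurrence and ergodicity, the invariant set $Y'$ of sequences whose blocks partition $\Z$ has full measure. We may therefore fix $K$ so that the set $B$ of sequences in which coordinate $0$ lies in no block of length at most $K$ has $\mu(B)\leq\delta/2$. Call the blocks of length at most $K$ \emph{short}.

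For the first claim, fix a vertex $v$ and, given $\by\in Y'$, place the path $\Gamma(v,\by_s^{t-1},v)$ on each block $\{s,\dots,t-1\}$. For the second claim, start from the path $h(\by)$. On each short block, replace its subpath by $\Gamma(u,\by_s^{t-1},v)$, where $u$ and $v$ are the endpoints of that subpath. Either construction gives a bi-infinite path, and we let $g(\by)\in X$ be its label sequence. The map $g$ is measurable and commutes with $T$. In the second construction it is a sliding-block code, since $h$ is one, $A$ is a cylinder, and short blocks have bounded length.

One estimate now serves for both constructions. Let $\bx\in X$ attain $D_n(\by)$. At most $n/N$ short blocks are contained in $[n]$, and on each of them we apply~\eqref{eq:reroute} with the corresponding subword of $\bx$. Any other $i\in[n]$ either satisfies $T^i\by\in B$ or lies in one of at most two short blocks that cross an end of $[n]$. Therefore
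\[
d\bigl(g(\by)_0^{n-1},\by_0^{n-1}\bigr)\leq D_n(\by)+\frac{2pn}{N}+\bigl|\{i\in[n]\mid T^i\by\in B\}\bigr|+2K.
\]
Taking expectations, dividing by $n$, and using~\eqref{eq:mean} gives $c(\nu_g)\leq m+\delta+2K/n$. Let $n\to\infty$ and recall that $m=R_0$.
\end{IEEEproof}

\begin{remark}
If $G$ has a self-loop, then a constant map serves as $h$. If $X$ is primitive and of finite type, that is, defined by forbidden words of some length $k$, then it suffices that some sliding-block code $Y\to X$ exists, and this is clearly necessary. Indeed, present $X$ by the graph with vertex set $\sB_k(X)$ in which each word of $\sB_{k+1}(X)$ is an edge from its prefix to its suffix, labeled by its first symbol. This graph is primitive, since any two words of $X$ can be joined by a word of length $p$. Composing the given code with $\bx\mapsto(\bx_i^{i+k})_{i\in\Z}$ produces $h$.
\end{remark}

\section{Conclusion}
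\label{sec:conc}

We derived the characterization of the essential covering radius in~\cite{EMS} from two elementary inequalities: each $\varepsilon$-covering radius is at least the optimal cost of an extension, and their average is at most that cost. The only property of the stationary source that was needed is that no other invariant probability measure is dominated by a multiple of its law. The bound on the mean quantization distance used in the second inequality also yields nearly optimal stationary codes for primitive systems and aperiodic sources. For primitive systems of finite type, it yields nearly optimal sliding-block codes for such sources whenever any sliding-block code exists.

\begin{thebibliography}{10}

\bibitem{Bowen}
L.~Bowen, ``Entropy for expansive algebraic actions of residually finite groups,'' \emph{Ergodic Theory Dynam. Systems}, vol.~31, no.~3, 2011.

\bibitem{EMS}
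D.~Elimelech, T.~Meyerovitch, and M.~Schwartz, ``Quantized-constraint concatenation and the covering radius of constrained systems,'' arXiv:2302.02363, Feb. 2023. Journal version: \emph{IEEE Trans. Inform. Theory}, vol.~70, no.~6, 2024.

\bibitem{GNS}
R.~M. Gray, D.~L. Neuhoff, and P.~C. Shields, ``A generalization of Ornstein's $\bar d$ distance with applications to information theory,'' \emph{Ann. Probab.}, vol.~3, no.~2, 1975.

\bibitem{GE}
W.~Gu and M.~Effros, ``A strong converse for a collection of network source coding problems,'' in \emph{Proc. IEEE Int. Symp. Inform. Theory}, 2009.

\bibitem{LM}
D.~Lind and B.~Marcus, \emph{An Introduction to Symbolic Dynamics and Coding}, 2nd~ed. Cambridge University Press, 2021.

\bibitem{MN}
K.~McGoff and A.~B. Nobel, ``Variational analysis of inference from dynamical systems,'' arXiv:1601.05033, 2016.

\bibitem{MY}
T.~Meyerovitch and A.~Young, ``Rationality and computability of the covering radius for sofic shifts,'' arXiv:2603.21449, 2026.

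\bibitem{TW}
H.~Tyagi and S.~Watanabe, ``Strong converse using change of measure arguments,'' \emph{IEEE Trans. Inform. Theory}, vol.~66, no.~2, 2020; arXiv:1805.04625.

\bibitem{Walters}
P.~Walters, \emph{An Introduction to Ergodic Theory}. Springer, 1982.

\bibitem{Young}
A.~Young, ``Adversarial ergodic optimization,'' arXiv:2408.14981, 2024.

\end{thebibliography}

\end{document}
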